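\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\title{Maximal curves with two orbits of rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

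\begin{abstract}
Let $q$ be any prime power. We determine the maximal curves of genus at
least two over $\F_{q^2}$ whose automorphism group has exactly two orbits
on the rational points. They are central quotients of the Hermitian curve,
certain cyclic covers of the line and of the Hermitian, Suzuki and Ree
curves, one hyperelliptic curve for each $q=4^i\ge16$, Wiman's curve of
genus $5$ for $q=7$, and the two Hurwitz curves of genus $17$ for $q=31$.
The classification was previously known for $q=p^h$ with $p\ge5$ and
$h\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^h$ with $p$ prime. A smooth, projective, geometrically
irreducible curve $X/\F_{q^2}$ of genus $g$ is \emph{maximal} when its
number of rational points is
\[
  N=q^2+1+2gq=(q+1)^2+q(2g-2).
\]
For $g\ge2$ the group $\Aut(X)$ permutes these points. Giulietti and
Korchm\'aros \cite[Theorem~9.1]{GK2010} for $p=2$, and Tafazolian
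\cite[Theorem~1.1]{Taf} for odd $p$, showed that the action is transitive
exactly for the Hermitian curve
\[
  \cH:\quad y^q+y=x^{q+1}
\]
and for the unique maximal curve with $(q,g)=(5,3)$, the Klein quartic.
The Suzuki, Ree and Giulietti--Korchm\'aros curves belong to the next
case, that of two orbits. Ma and Wang \cite[Theorem~C(ii)]{MW} recently
settled this case for $p\ge5$ and $h\ge4$. This leaves out the
characteristics $2$ and $3$, and the values $q=p,p^2,p^3$ in every
characteristic. We solve the problem for all $q$.

Each row of Table~\ref{tab:DL} gives a group $\Gamma$ of Lie type and rank
one, the order $n$ of its Sylow $p$-subgroups, and its Deligne--Lusztig
curve $D$. Put $T=r+1-r_1$. For $d\mid T$ let $D_d$ be the cyclic cover
\[
  w^d=x^r-x
\]
of $D$. Thus $D_T$ is, geometrically, a Hermitian curve in the first row,
the Giulietti--Korchm\'aros curve \cite{GK2009} in the second, and a
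Skabelund curve \cite{Ska} in the last two.

\begin{table}[ht]
\centering
\caption{Groups of rank one and their curves.}
\label{tab:DL}
\begin{tabular}{lllll}
\toprule
$\Gamma$ & $r$ & $r_1$ & $n$ & $D$\\
\midrule
$SL(2,r)$ & $p^i$ & $0$ & $r$ & the $x$-line\\
$SU(3,r_1)$ & $p^{2i}$ & $\sqrt r$ & $r_1^3$ & $y^{r_1}+y=x^{r_1+1}$\\
$Sz(r)$ & $2^{2i+1}\ge8$ & $\sqrt{2r}$ & $r^2$ & $y^r-y=x^{r_1/2}(x^r-x)$\\
$Ree(r)$ & $3^{2i+1}\ge3$ & $\sqrt{3r}$ & $r^3$ &
$y^r-y=x^{r_1/3}(x^r-x),\ z^r-z=x^{2r_1/3}(x^r-x)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, and let $X/\F_{q^2}$ be a maximal curve of genus
$g\ge2$. Then $\Aut(X)$ has exactly two orbits on $X(\F_{q^2})$ if and
only if $X$ is geometrically isomorphic to one of the following curves:
\begin{enumerate}
\item $\cH/Z$, where $Z$ is a nontrivial proper subgroup of the group of
translations $y\mapsto y+c$ with $c^q+c=0$;
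\item a curve $D_d$ with $n=q$ and genus at least two, other than $\cH$;
\item for $q=2^h$ with $h\ge4$ even, the curve of genus $q/4$
\[
  y^2+y=x^{1+2}+x^{1+2^3}+\dots+x^{1+2^{h-1}}+c,\qquad
  \Tr_{\F_{q^2}/\F_2}(c)=1;
\]
\item for $q=7$, Wiman's curve $y^2=x^4-1$, $z^2=x^4+1$ of genus $5$;
\item for $q=31$, one of the two Hurwitz curves of genus $17$, that is, the
unramified $(\mathbb Z/2)^3$-covers of the Klein quartic to which all its
automorphisms lift.
\end{enumerate}
Each of these curves has a unique maximal model over $\F_{q^2}$.
\end{theorem}

Together with the transitive case, this gives a short answer when $q$ is
prime.

\begin{corollary}
A maximal curve of genus at least two over $\F_{p^2}$ has at most two
orbits of rational points if and only if it is $w^d=x^p+x$ with
$d\mid p+1$, the Klein quartic with $p=5$, Wiman's curve with $p=7$, or a
Hurwitz curve of genus $17$ with $p=31$.
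\end{corollary}

In the range of \cite{MW} only (i) and the first two rows of (ii) occur.
The curves in (iii) are of the kind studied by van der Geer and van der
Vlugt \cite{GV}. We know of no earlier reference for the maximality of the
curves in (v).

As in \cite{Taf}, we separate tame and wild actions, and reduce the tame
ones to finitely many triangle signatures. Our main tool in both cases is
that an automorphism fixing a nonrational point has at most four fixed
points. In the wild case we compare the point count with the ramification
along the wild orbit, as is also done in \cite[Section~3]{MW}, and show
that this orbit has length $1$ or $q+1$. We then recognize the curves
$D_d$ by a differential equation, in the same way for all four types. For
related characterizations see \cite{GKnt,BCPS}. The proof uses the
classification of finite simple groups through \cite{GMP}, and published
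lists of group actions on Riemann surfaces.

We write $\K=\overline{\F}_p$ and $F$ for the $q^2$-Frobenius map. Points,
quotients and automorphisms are geometric. The stabilizer of $P$ in $G$ is
$G_P$, and $G'$ is the commutator subgroup. An action is \emph{tame} if $p$
does not divide the order of the group.

\section{Preliminaries}\label{sec:prelim}

\subsection{Maximal curves}

Parts (i) and (iii) of the next lemma are in \cite{FGT} and
\cite[Chapter~10]{HKT}; the upper bound in (iii) follows from
Castelnuovo's bound. For (ii) see \cite[Theorem~3.10]{GSY} and
\cite[Lemma~2.2]{MW}, and for (iv) see \cite{FGT,AT,KT}.

\begin{lemma}\label{lem:known}
Let $X/\F_{q^2}$ be maximal of genus $g\ge2$.
\begin{enumerate}
\item $F$ acts as $-q$ on the Jacobian, $X$ has $p$-rank zero, and the
divisors $L_P=qP+FP$ all lie in one class $\cL$.
\item Every geometric isomorphism from $X$ to a maximal curve over
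$\F_{q^2}$, in particular every automorphism, is defined over $\F_{q^2}$.
\item If $X\not\simeq\cH$, then $4\le h^0(\cL)\le2+q^2/(2g)$ and
$g\le(q-1)^2/4$.
\item Suppose that $X\not\simeq\cH$, and that either $(q,g)=(5,4)$, or
$q\ge7$ and $g>(q^2-q+4)/6$. Then $X$ is $w^{(q+1)/2}=x^q+x$ for odd $q$,
and $\cH/Z$ with $|Z|=2$ for even $q$.
\end{enumerate}
\end{lemma}

By (ii), a tame automorphism fixing a rational point has order dividing
$q^2-1$. For the other points we have the following.

\begin{lemma}\label{lem:fixed}
Let $\sigma\in\Aut(X)$ have order $e>1$ prime to $p$, and suppose that it
fixes a nonrational point $Q$.
\begin{enumerate}
\item $e$ divides $q^2-q+1$ or $(q-1)(q^2+1)$.
\item $\sigma$ has at most four fixed points. Hence
$|N_G(\langle\sigma\rangle)|\le4|G_Q|$ for $G=\Aut(X)$.
\item At most one fixed point is rational, and if there is one, then
$e\mid q-1$.
\end{enumerate}
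\end{lemma}

\begin{proof}
At a fixed point $P$, let $\zeta_P$ be the eigenvalue of $\sigma$ on the
cotangent line. It has order $e$, and $\zeta_{FP}=\zeta_P^{q^2}$. If a
function $f$ has $\sigma$-invariant divisor, then $\sigma^*f=\lambda f$,
and $\lambda=\zeta_P^{v_P(f)}$ for every fixed point $P$. So if
$\lambda\ne1$, every fixed point is a zero or pole of $f$. Put
$\zeta=\zeta_Q$.

Take $f$ with divisor $L_Q-L_{FQ}=qQ-(q-1)FQ-F^2Q$. If $F^2Q\ne Q$, then
$\lambda=\zeta^q=\zeta^{-q^2(q-1)}$. Thus $e\mid q^2-q+1$, and the fixed
points are $Q$, $FQ$ and $F^2Q$. If $F^2Q=Q$, then
$\zeta^{q-1}=\zeta^{-q^2(q-1)}$, so $e\mid(q-1)(q^2+1)$. Suppose that in
this case there is a further fixed point $P$, and use the divisor
$L_Q-L_P$ instead. Now $\lambda=\zeta^q=\zeta^{q^2}$. So $e\mid q-1$, and
the set of fixed points is $\{Q,FQ,P,FP\}$.
\end{proof}

The next fact is standard; compare \cite{Lauter}. Call a polynomial
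\emph{reduced} if none of its positive exponents is divisible by $p$.

\begin{lemma}\label{lem:trace}
Let $q>2$, and let $f\in\F_{q^2}[x]$ be reduced of degree at most $q+1$.
If $\Tr_{\F_{q^2}/\F_p}f$ vanishes on $\F_{q^2}$, then $f=cx^{q+1}+c_0$,
where $c^q+c=0$ and $c_0$ has trace zero. In particular, $y^p-y=f(x)$ has
a solution in $\F_{q^2}(\cH)$.
\end{lemma}

\begin{proof}
The exponents $i\le q+1$ prime to $p$ lie in distinct orbits under
multiplication by $p$ modulo $q^2-1$. The orbit has length $2h$ for $i<q$,
and $h$ for $i=q+1$. Now reduce $\sum_{j<2h}f^{p^j}$ modulo $x^{q^2}-x$.
\end{proof}

In Sections~\ref{sec:tame} and~\ref{sec:wild}, except in
Proposition~\ref{prop:sporadic}, we assume that
\begin{equation}\label{eq:hyp}
  q\ge7,\qquad 2\le g\le\frac{q^2-q+4}6,\qquad
  G=\Aut(X)\text{ has two orbits on }X(\F_{q^2}).
\end{equation}
Let $s_1\le s_2$ be the orders of the stabilizers on these orbits. Put
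\[
  \chi=\frac{2g-2}{|G|},\qquad
  R=\frac N{2g-2}=\frac1\chi\Bigl(\frac1{s_1}+\frac1{s_2}\Bigr).
\]
Maximality and \eqref{eq:hyp} give
\begin{equation}\label{eq:R}
  2g-2=\frac{(q+1)^2}{R-q},\qquad R\ge q+3+\frac9{q-2}\ge\frac{59}5 .
\end{equation}
In particular, the numerator of $R-q$ divides $(q+1)^2$.

\subsection{Tame actions and specialization}

By \cite[Expos\'e~XIII]{SGA1}, a tame action with quotient $\PP^1$ is the
reduction of an action in characteristic zero with the same group and
signature. If the group is all of $\Aut(X)$, the same holds for the lift,
because automorphisms specialize injectively. We can therefore use the
following results.

\begin{theorem}\label{thm:complex}
The following hold for compact Riemann surfaces.
\begin{enumerate}
\item \textup{(Conder \cite{Conder})} Actions of signature $(2,3,7)$ with
$g\le641$ occur only for
\[
  g=3,\ 7,\ 14,\ 17,\ 118,\ 129,\ 146,\ 385,\ 411,\ 474 .
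\]
For $g=17$ the surface is one of the two $(\mathbb Z/2)^3$-covers of the
Klein quartic described in Theorem~\ref{thm:main}\textup{(v)}.
\item \textup{(Breuer \cite{Breuer})} There is no action of order $400$ in
genus $11$, of order $672$ in genus $15$, of order $900$ or $1200$ in
genus $26$, or of order greater than $960$ in genus $41$.
\item \textup{(\cite[Table~4]{MSSV}; see also \cite{Wiman})} Exactly five
surfaces of genus $5$ have at least $60$ automorphisms. Their groups have
orders $192$, $160$, $120$, $96$, $64$ and signatures $(2,3,8)$,
$(2,4,5)$, $(2,3,10)$, $(2,4,6)$, $(2,4,8)$. The first is Wiman's curve.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:linear}
If a group $G$ acts tamely on a maximal curve with signature $(a,b,c)$,
then $|G|/\lcm(a,b,c)$ divides $(q+1)h^0(\cL)$.
\end{lemma}

\begin{proof}
The class $\cL$ is $G$-invariant. The obstruction to linearizing it is the
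class in $H^2(G,\K^*)$ of the projective representation on $H^0(\cL)$.
Taking determinants shows that $h^0(\cL)$ kills this class. By Hilbert's
Theorem~90, the multiple $h^0(\cL)\cL$ therefore contains a $G$-invariant
divisor. Every orbit has length divisible by $|G|/\lcm(a,b,c)$.
\end{proof}

\subsection{Wild actions and group theory}\label{ss:wild}

Let $X$ have $p$-rank zero, and let $G\le\Aut(X)$ have a Sylow
$p$-subgroup $S$ of order $n>1$. By \cite[Lemma~11.129]{HKT}, $S$ fixes
one point $P$ and acts freely elsewhere. The orbit $\Omega$ of $P$ is thus
the only wild orbit, and its length $W$ is congruent to $1$ modulo $n$.
Moreover $G_P=N_G(S)=S\rtimes C$, with $C$ cyclic of order $m$ prime to
$p$. If $X$ is maximal, then $F$ commutes with $S$, so $\Omega$ consists
of rational points.

Let $S=S_1\ge S_2\ge\cdots$ be the lower ramification groups at $P$. The
group $C$ acts on $S_l/S_{l+1}\subset\K$ through the $l$-th power of a
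faithful character \cite[Chapter~IV, Proposition~9]{Serre}. Hence
\begin{equation}\label{eq:jump}
  m\mid l\,(|S_l/S_{l+1}|-1)\qquad(l\ge1),
\end{equation}
and $m$ divides every jump if $C$ centralizes $S$. It follows that
\[
  \Delta:=\sum_{l\ge1}(|S_l|-1)=\sum_{l\ge1}l\,(|S_l|-|S_{l+1}|)=m\nu
\]
for an integer $\nu\ge1$. Clearly $\Delta\ge n-1$, and Riemann--Hurwitz
gives $\Delta\equiv n-1\pmod2$. If $S$ is cyclic with first jump $l_1$,
each upper jump is at least $p$ times the preceding one, and so
\begin{equation}\label{eq:cyclic}
  \Delta\ge l_1\frac{n^2-1}{p+1}.
\end{equation}

\begin{theorem}\label{thm:groups}
Suppose that $W>1$.
\begin{enumerate}
\item If $S$ is neither cyclic nor generalized quaternion, then $W=n+1$.
\item If $W=n+1$, the permutation group generated on $\Omega$ by the
$p$-elements is sharply $2$-transitive, or is $\Gamma/Z(\Gamma)$ in its
natural action for a group $\Gamma$ of Table~\ref{tab:DL}.
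\end{enumerate}
\end{theorem}

Part (i) follows from \cite[Theorem~3.16]{GMP} and \cite{KOS} for odd $p$,
and from \cite{Bender} for $p=2$. Part (ii) is the theorem of Hering,
Kantor and Seitz \cite{HKS}, completed by \cite{Bombieri}.

\section{The tame case}\label{sec:tame}

In this section \eqref{eq:hyp} holds and $p\nmid|G|$.

\subsection{Numerical candidates}

\begin{lemma}\label{lem:triangle}
The cover $X\to X/G$ has rational base and three branch points, and
$R\ge15$.
\end{lemma}

\begin{proof}
By \eqref{eq:R}, $\chi\le10/59$. The only signature in this range that is
not a triangle signature is $(2,2,2,3)$. It forces $R=12$ and $q=7$,
contrary to \eqref{eq:R}.

Suppose that $R<15$, so that $q\le9$. For $q=8$ the indices are odd, which
leaves only $(3,3,5)$ with $R=15$. So $(q,g)$ is one of $(7,6)$, $(7,7)$,
$(9,10)$, $(9,12)$, $(9,11)$. In the first four cases $N$ has the prime
factor $67$, $37$, $131$, $149$, respectively. This prime exceeds $2g+1$,
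so it does not divide $|G|$, and it must divide $s_1+s_2$. Then
$s_2\ge19$ and $\chi\ge1/6-1/19$, whence $R<10$. In the last case $R=14$.
As $3\nmid|G|$, this forces the signature $(2,4,5)$ and $|G|=400$, which
Theorem~\ref{thm:complex}(ii) excludes.
\end{proof}

Let $(a,b,c)$ be the signature. Then $\chi=1-1/a-1/b-1/c\le2/15$, and
those $s_i$ that are not $1$ are indices of distinct branch points.
Table~\ref{tab:R} lists the resulting values of $R\ge15$.

\begin{table}[ht]
\centering
\caption{Possible values of $R$ in the tame case.}
\label{tab:R}
\begin{tabular}{ll@{\qquad}ll}
\toprule
signature & $R$ & signature & $R$\\
\midrule
$(2,3,7)$ & $84,63,56,48,35,27,20$ & $(2,3,12),(2,4,6),(3,3,4)$ & $24,18,16,15$\\
$(2,3,8)$ & $48,36,32,27,20,15$ & $(2,3,14)$ & $21,\ 63/4$\\
$(2,4,5)$ & $40,30,25,24,15$ & $(2,3,15),(2,5,5)$ & $20,15$\\
$(2,3,9)$ & $36,27,24,20,15$ & $(2,3,c)$, $16\le c\le30$ & $12c/(c-6)$\\
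$(2,3,10)$ & $30,\ 45/2,\ 20,\ 33/2$ & $(2,4,7)$ & $56/3$\\
$(2,3,11)$ & $132/5,\ 99/5,\ 88/5$ & $(2,4,8)$ & $16$\\
$(2,3,13)$ & $156/7,\ 117/7$ & $(2,5,6),(3,3,5)$ & $15$\\
\bottomrule
\end{tabular}
\end{table}

Write $R=A/B$ in lowest terms. By \eqref{eq:R}, $A-qB$ divides $(q+1)^2$,
and hence $(A+B)^2$. This makes \eqref{eq:R} easy to solve.

\begin{lemma}\label{lem:hurwitz}
If the signature is $(2,3,7)$, then $(q,g)=(31,17)$.
\end{lemma}

\begin{proof}
The solutions of \eqref{eq:R} with $p\nmid42$ have
\[
  g\in\{4,8,9,10,15,17,25,26,39,73,76,127,129,137,451,641\}.
\]
Theorem~\ref{thm:complex}(i) leaves $g=17$, which occurs for $q=31$, and
$g=129$, which occurs for $q=31$ and $q=47$. For $g=129$,
Lemma~\ref{lem:linear} gives $256\mid(q+1)h^0(\cL)$. So $h^0(\cL)$ is at
least $8$ for $q=31$ and at least $16$ for $q=47$. The upper bounds of
Lemma~\ref{lem:known}(iii) are $5$ and $10$.
\end{proof}

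\begin{lemma}\label{lem:candidates}
If the signature is not $(2,3,7)$, then either $R=15$ and $(q,g)$ is
$(7,5)$ or $(11,19)$, or the action appears in Table~\ref{tab:candidates}.
\end{lemma}

\begin{table}[ht]
\centering
\caption{Remaining candidates with $R>15$.}
\label{tab:candidates}
\begin{tabular}{ccccc@{\qquad}ccccc}
\toprule
$q$ & $g$ & signature & $s_1,s_2$ & $|G|$ &
$q$ & $g$ & signature & $s_1,s_2$ & $|G|$\\
\midrule
41 & 127 & $(2,3,8)$ & $1,1$ & 6048 & 19 & 41 & $(3,3,4)$ & $1,1$ & 960\\
23 & 73 & $(2,3,8)$ & $1,8$ & 3456 & 13 & 8 & $(2,3,8)$ & $1,8$ & 336\\
19 & 26 & $(2,3,8)$ & $1,8$ & 1200 & 13 & 15 & $(2,3,8)$ & $2,3$ & 672\\
19 & 26 & $(2,3,9)$ & $1,2$ & 900 & 13 & 15 & $(2,3,10)$ & $1,3$ & 420\\
19 & 41 & $(2,4,5)$ & $1,5$ & 1600 & 13 & 15 & $(2,5,5)$ & $1,1$ & 280\\
19 & 41 & $(2,3,9)$ & $1,3$ & 1440 & 11 & 9 & $(2,3,10)$ & $1,3$ & 240\\
19 & 41 & $(2,3,12)$ & $1,1$ & 960 & 11 & 9 & $(2,5,5)$ & $1,1$ & 160\\
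19 & 41 & $(2,4,6)$ & $1,1$ & 960\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
The solutions $(R;q,g)$ of \eqref{eq:R} with $p\nmid abc$ are
\begin{gather*}
(48;41,127),\ (32;23,33),\ (27;23,73),\ (27;19,26),\ (27;13,8),\\
(24;19,41),\ (20;13,15),\ (20;11,9),\ (15;11,19),\ (15;7,5).
\end{gather*}
Each $s_i$ divides $q^2-1$, and the other indices satisfy
Lemma~\ref{lem:fixed}(i). This removes $(2,3,8)$ for $(q,g)=(23,33)$ and
$(11,9)$, and $(2,3,9)$ for $q=11,13,23$. For $(2,3,15)$ with $R=20$, the
order of $G$ would not be divisible by $3$.
\end{proof}

\subsection{Exclusion of the candidates}

\begin{lemma}\label{lem:exclude}
No entry of Table~\ref{tab:candidates} occurs.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:complex}(ii) excludes the orders $672$, $900$, $1200$,
$1440$ and $1600$. For $|G|=3456$, Lemma~\ref{lem:linear} gives
$6\mid h^0(\cL)$, whereas $h^0(\cL)\le5$. In the other cases let $x,y,z$
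be inertia generators of orders $a,b,c$, with $xyz=1$ and
$G=\langle x,y\rangle$.

Suppose that $|G|$ is $280$, $336$, $420$, $6048$ or $960$. Put $\ell=5$
in the last case and $\ell=7$ otherwise. Then $\ell$ divides $|G|$ exactly
once and does not divide $abc$. Assume that $G$ has a chief factor of
order $\ell$, with centralizer $K$. The group $G/K$ is cyclic of order
dividing $\ell-1$, and the signature shows that this order is at most $2$.
So $X/K$ is rational, and $K$ is generated by inertia elements. But $K$
has a quotient of order $\ell$ by Burnside's normal complement theorem, a
contradiction. Hence $G$ has an almost simple quotient $\bar G$ whose
socle has order divisible by $\ell$. This excludes $280$ and $420$.

For the orders $336$ and $6048$ the socle is $PSL(2,7)$, $PSL(2,8)$ or
$PSU(3,3)$. The image of $z$ has order $8$, since $\bar G$ is not
solvable. So either $\bar G=PGL(2,7)$ and the image of $x$ lies outside
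the socle, or $\bar G=PSU(3,3)$. The centralizer of this image has order
$12$ or $96$. But $x$ fixes a nonrational point, so $|C_G(x)|\le8$ by
Lemma~\ref{lem:fixed}(ii).

For the order $960$ the group $\bar G$ is $A_5$ or $S_5$. The possible
orders of the images of $x,y,z$ make $\bar G$ solvable unless the
signature is $(2,4,6)$ and $\bar G=S_5$. The kernel then has order $8$,
and has no automorphism of order $5$. Its centralizer therefore has $A_5$
as a composition factor, and contains $z^2$. So the normalizer of
$\langle z^2\rangle$ has order $8\cdot12>24$, contrary to
Lemma~\ref{lem:fixed}(ii).

Let $|G|=240$. If $G$ is solvable, then $G'$ has index $2$ and signature
$(3,3,5)$, and $G''$ has order $40$ and signature $(5,5,5)$. This is
impossible, because a group of order $40$ has a normal Sylow $5$-subgroup.
So $G$ maps onto $A_5$ or $S_5$, and $z^5$ lies in the kernel, which has
order at most $4$. Then $|C_G(z^5)|\ge80>40$, contrary to
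Lemma~\ref{lem:fixed}(ii).

Let $|G|=160$. Then $G$ is solvable, $|G'|=32$ and $x\in G'$. The group
$G/G'$ of order $5$ acts nontrivially on the Frattini quotient of $G'$.
Hence $|C_{G'}(x)|\ge|G'/G''|\ge16$, again contrary to
Lemma~\ref{lem:fixed}(ii).
\end{proof}

\begin{proposition}\label{prop:tame}
If \eqref{eq:hyp} holds and $p\nmid|G|$, then $X$ is as in
Theorem~\ref{thm:main}\textup{(iv)} or \textup{(v)}.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:hurwitz}--\ref{lem:exclude} and
Theorem~\ref{thm:complex}(i), it remains to treat $R=15$.

Let $(q,g)=(11,19)$. Then $h^0(\cL)$ is $4$ or $5$, so $|G|/\lcm(a,b,c)$
is not divisible by $9$, by Lemma~\ref{lem:linear}. As $|G|=36/\chi$,
Table~\ref{tab:R} leaves only $(2,3,15)$ with $(s_1,s_2)=(1,2)$. This
contradicts Lemma~\ref{lem:fixed}(i), since $15$ divides neither $111$ nor
$1220$.

Let $(q,g)=(7,5)$. By Theorem~\ref{thm:complex}(iii), $|G|$ is $192$,
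$160$ or $96$. The last two orders belong to the $(\mathbb Z/2)^4$-covers
of $\PP^1$ branched over $\mu_5$ and over $\mu_3\cup\{0,\infty\}$. These
cover the elliptic curves $v^2=t^4+t^3+t^2+t+1$ and $v^2=t^3-1$. The
coefficients of $t^6$ in the cubes of the right-hand sides are $19$ and
$-3$, so both elliptic curves are ordinary in characteristic $7$. Hence
$|G|=192$.
\end{proof}

\subsection{The Wiman and Hurwitz curves}

\begin{proposition}\label{prop:sporadic}
The curves in Theorem~\ref{thm:main}\textup{(iv)} and \textup{(v)} have
maximal models over $\F_{q^2}$, with at most two orbits of rational
points.
\end{proposition}

\begin{proof}
It suffices to show that the Cartier operator vanishes on regular
differentials. Indeed, the curve then has a maximal or minimal model over
$\F_{p^2}$ \cite{Ekedahl}, and the latter is impossible because
$p^2+1-2gp<0$. For Wiman's curve, the group of order $192$ has short
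orbits of lengths $96$, $64$, $24$. So the $120$ rational points must
split as $96+24$. In genus $17$, the group of order $1344$ has short
orbits of lengths $672$, $448$, $192$. So the $2016$ rational points must
split as $1344+672$.

Wiman's curve is a $(\mathbb Z/2)^3$-cover of the line with coordinate
$t=x^2$. Its regular differentials come from the curves $v^2=f(t)$ with
$f=t^3\pm t$, $t^4-1$, $t^5-t$. The entries of their Cartier--Manin
matrices are the coefficients of $t^6$ in $f^3$, and in the last case also
those of $t^5,t^{12},t^{13}$. All are zero.

Now let $p=31$, and let $Y$ be the Klein quartic. Its Jacobian is the cube
of an elliptic curve with complex multiplication by
$\mathbb Q(\sqrt{-7})$ \cite{Elkies}. Since $31$ is inert in this field,
the Cartier operator of $Y$ vanishes. The $2$-torsion of the Jacobian is
the sum of the two irreducible $3$-dimensional $PSL(2,7)$-modules, and
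these define the two curves of genus $17$; see \cite[Section~4]{Jones}. In
each summand the seven nonzero classes are conjugate. Each is fixed by a
subgroup $S_4$, and is the only class of order two fixed by that subgroup.
It is therefore enough to treat the anti-invariant differentials of an
$S_4$-invariant unramified double cover of $Y$.

In coordinates in which $S_4$ acts by signed permutations, $Y$ is
\cite{Elkies}
\[
  x^4+y^4+z^4+a(x^2y^2+y^2z^2+z^2x^2)=0,\qquad a^2+3a+18=0 .
\]
Let $\omega$ be a primitive cube root of unity. Put
\[
  c^2=\frac{a-2}{a+1}=\frac{35\pm9\sqrt{-7}}{32},\qquad
  \phi_i=c+\omega^it+\omega^{-i}t^{-1}.
\]
The conic in $x^2,y^2,z^2$ is parametrized by
$(\phi_0:\phi_1:\phi_2)$, so
$\K(Y)=\K(t,\sqrt{\phi_0\phi_1},\sqrt{\phi_0\phi_2})$. Permutations of the
coordinates act through $t\mapsto\omega t$ and $t\mapsto1/t$. Hence the
field $\K(t,\sqrt{t\phi_0},\sqrt{t\phi_1},\sqrt{t\phi_2})$ is the required
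double cover. Its anti-invariant differentials are those of
\[
  v^2=t^3\phi_0\phi_1\phi_2=t^6+\beta t^3+1,\qquad \beta=c^3-3c .
\]
In characteristic $31$ we have $c^2=4\pm9\sqrt{-7}$, and $\beta^2=12$ for
both signs. The Cartier--Manin matrix consists of the coefficients of
$t^{29},t^{30},t^{60},t^{61}$ in $(t^6+\beta t^3+1)^{15}$. The first and
last are zero. The other two equal
\[
  3003\,(\beta^{10}+15\beta^8+60\beta^6+75\beta^4+25\beta^2+1),
\]
which vanishes modulo $31$ at $\beta^2=12$.
\end{proof}

\section{The wild case}\label{sec:wild}

In this section \eqref{eq:hyp} holds and $p$ divides $|G|$. We use the
notation of Section~\ref{ss:wild}. One of the two rational orbits is
$\Omega$.

\subsection{The wild orbit}

\begin{lemma}\label{lem:shape}
The quotient $X/G$ is rational, and there is at most one short orbit other
than $\Omega$.
\end{lemma}

\begin{proof}
Let $e_i$ be the indices of the tame branch points. Then
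\[
  2g(X/G)-1+\frac{\Delta-1}{nm}+\sum_i\Bigl(1-\frac1{e_i}\Bigr)
  =\chi\le\frac3{2R}<\frac16 .
\]
So $X/G$ is rational, and we only have to exclude two tame branch points
of index $2$. In that case $p$ is odd and $2g-2=W(\Delta-1)$. If $W=1$,
the cyclic cover $X/S\to X/G$ would have signature $(m,2,2)$, which is
impossible. Hence $2g-2\ge(n+1)(n-2)$, and \eqref{eq:hyp} gives $n<q$.
Since $\Delta\ge\max(m,2)$, we obtain
$R\le(1+n\Delta)/(\Delta-1)\le2n+1\le q+1$, contrary to \eqref{eq:R}.
\end{proof}

Let $e$ be the index of the tame branch point, with $e=1$ if there is
none. The second rational orbit has length $\epsilon|G|/e$ with
$\epsilon\in\{1,e\}$. Put
\[
  \theta=\frac me,\qquad \kappa=e\nu-n,\qquad \gamma=\frac{2g-2}W .
\]
Riemann--Hurwitz gives
\begin{equation}\label{eq:RH}
  \Delta=\theta(n+\kappa),\qquad \gamma=\kappa\theta-1,
\end{equation}
so $\kappa$ is a positive integer. Counting rational points gives
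$N=W(1+n\theta\epsilon)$, that is,
\begin{equation}\label{eq:master}
  R=\frac{1+n\theta\epsilon}{\gamma},\qquad
  \frac{(q+1)^2}W=q+1-\theta(q\kappa-n\epsilon).
\end{equation}

\begin{lemma}\label{lem:dichotomy}
If $\epsilon>1$, then either $e\mid W$, or $e$ divides both $W-1$ and
$q-1$.
\end{lemma}

\begin{proof}
The tame short orbit is nonrational. Let $E$ be the stabilizer of one of
its points. If $E$ is semiregular on $\Omega$, then $e\mid W$. Otherwise
some $\sigma\ne1$ in $E$ fixes a point of $\Omega$. By
Lemma~\ref{lem:fixed}(iii) this point is unique, so the cyclic group $E$
fixes it. By the same lemma, $E$ is semiregular on the rest of $\Omega$,
and $e\mid q-1$.
\end{proof}

\subsection{Groups with a fixed point}

\begin{proposition}\label{prop:fixed}
If $W=1$, then $X$ is as in Theorem~\ref{thm:main}\textup{(i)} or
\textup{(iii)}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:shape}, the cyclic cover $X/S$ of $X/G$ is rational and
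$e=m$. So $2g=\Delta-n+1$, and $q(q+2g)=N-1=nm'$ with $m'\in\{1,m\}$. Thus
\[
  n=qa,\qquad q+2g=am',
\]
where $a$ is a power of $p$.

Let $K=S_l$ be the last nontrivial ramification group, with $l$ the last
jump. It is central in $S$, and $l>1$ because $g>0$. An element
$\tau\ne1$ of $K$ has trace $1-l$ on the $\ell$-adic cohomology $H^1(X)$.
So the equation $FQ=\tau Q$ has $1+q(q+1-l)$ solutions, and $S$ acts
freely on those different from $P$. Therefore
\begin{equation}\label{eq:last}
  1<l\le q+1,\qquad a\mid q+1-l .
\end{equation}
For a nontrivial character $\psi$ of $K$, the $\psi$-part of $H^1(X)$ has
dimension
\[
  \delta=\frac{2g+l-1}{|K|}=2g(X/K)+l-1 .
\]
The trace on $H^1(X)$ is constant on each coset of $K$ in $S$ other than
$K$. So the character of the $\psi$-part vanishes outside $K$, and its
norm is $|K|\delta^2/n$. This is an integer, whence
\begin{equation}\label{eq:norm}
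  n|K|\ \text{ divides }\ (2g+l-1)^2 .
\end{equation}

\emph{Case $a\ge q$.}
By \eqref{eq:last}, $l=q+1$. Then $2g+l-1=am'$, and \eqref{eq:norm} gives
$a/|K|\ge q$. If $X/K$ had positive genus, the proof of \eqref{eq:last}
would apply to $S/K$ acting on it. The last jump of $S/K$ would then be
$q+1$, although it is smaller than $l$. So $X/K$ is a line, $\delta=q$ and
$N-1=q^2|K|$. Thus every affine rational point of this line splits in $X$.
The subcovers of degree $p$ have the form $y^p-y=f(x)$ with $f$ reduced of
degree $q+1$. By Lemma~\ref{lem:trace}, $X\simeq\cH/Z$.

\emph{Case $a<q$.}
Write $q=ab$. Then $m'=m>b$. From $m\mid\Delta=am-q+qa-1$ we get
$qa\equiv q+1\pmod m$. Since $m\mid q^2-1$, multiplying by $q-1$ gives
$q\equiv1$. Hence $a\equiv2$ and $2b\equiv1\pmod m$. It follows that
\[
  m=2b-1,\qquad 2g=a(b-1).
\]
By \eqref{eq:last}, $l=1+ac$ with $c\ge1$, and $\delta\ge l-1$ gives
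$c(|K|-1)\le b-1$. By \eqref{eq:jump}, $m$ divides $(2c+1)(|K|-1)$, which
is at most $3(b-1)<2m$. So
\[
  (2c+1)(|K|-1)=2b-1 .
\]
As $|K|\le b$ are powers of $p$, this implies $|K|\mid2c$. On the other
hand, \eqref{eq:norm} says that $b|K|$ divides $(b-1+c)^2$, so
$c\equiv1\pmod p$. Hence $p=|K|=2$ and $c=b-1$. Now $2b\mid4(b-1)^2$, so
$b=2$. We conclude that $m=3$, $h$ is even, $g=q/4$, and $X/K$ is a line.

Thus $X$ is $y^2+y=f(x)$ with $f$ reduced of degree $1+q/2$. In a suitable
coordinate $G/K=V\rtimes\mu_3$, where the group $V$ of translations is an
$\F_4$-hyperplane of $\F_{q^2}$. After scaling $x$, it is the kernel of
$\lambda=\Tr_{\F_{q^2}/\F_4}$. The split points form an orbit of length
$3|V|$, which is the complement of $V$. So
$\Tr_{\F_{q^2}/\F_2}f=1+\lambda^3$. Expanding $\lambda\cdot\lambda^2$
gives
\begin{equation}\label{eq:cube}
  \lambda(x)^3=\Tr_{\F_{q^2}/\F_2}
  \bigl(x^{1+2}+x^{1+2^3}+\dots+x^{1+2^{h-1}}\bigr)\qquad(x\in\F_{q^2}).
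\end{equation}
By Lemma~\ref{lem:trace}, $X$ is the curve in (iii).
\end{proof}

\subsection{Recognition of the cyclic covers}

We use the following properties of the curves $D_T$; see
\cite{GK2009,Ska,GMQZ}, and \cite{Hansen} for $Ree(3)$, where $D_T=D$. The
group $\Gamma$ acts on $D_T$ and commutes with the covering group $\mu_T$.
A Sylow $p$-subgroup has fixed field $\K(w)$. The zeros and the pole of
$w$ form an orbit of length $n+1$, which is the only short orbit. The
curve has a maximal model over $\F_{n^2}$, whose other rational points
form one regular orbit. Finally,
\begin{equation}\label{eq:genusDd}
  2g(D_d)-2=(n+1)\Bigl(\frac{d(r-1)}T-1\Bigr).
\end{equation}

\begin{proposition}\label{prop:recognition}
If $W=n+1$ and $\kappa=1$, then $X$ is geometrically isomorphic to a curve
$D_d$ with the same value of $n$.
\end{proposition}

\begin{proof}
Consider any action with $W=n+1$ in which $S$ acts freely outside $P$ and
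the conclusion of Lemma~\ref{lem:shape} holds. Then \eqref{eq:RH} is
valid, and Riemann--Hurwitz for $S$ gives $2g(X/S)=\theta(\kappa-1)$. So
$\kappa=1$ means that $X/S$ is rational. We choose a coordinate $w$ on
$X/S$ with divisor $\Omega-(n+1)P$ on $X$.

\emph{Step 1: the group.}
Let $H$ be generated by the $p$-elements of $G$. The cover $X/H\to X/G$ is
tame with at most two branch points, so the action of $H$ is of the same
kind. In Steps 1 and 2, the symbols $m,\nu,e$ refer to $H$. The kernel $M$
of $H$ on $\Omega$ is a normal $p'$-subgroup which normalizes every Sylow
$p$-subgroup. So it is central. It lies in $H'$, because $H/H'$ is a
$p$-group.

Suppose that $H/M$ is sharply $2$-transitive. Then $n$ and $n+1$ are prime
powers, so $n=8$ or one of them is prime. Hence $S$ is cyclic, or $S=Q_8$
and $H/M=PSU(3,2)$. Let $S$ be cyclic. As $H_P=S\times M$, the number $m$
divides every jump. So $p-1\mid\nu$, and $\nu\ge(n^2-1)/(p+1)$ by
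\eqref{eq:cyclic}. Since $\nu\mid n+1$, we get $n\le4$. For $n=3$ we have
$H/M=PSL(2,3)$. For $n=2,4$ the Sylow subgroups of $H/M$ are cyclic, so
its Schur multiplier is trivial. Then $m=1$ and $\gamma\le0$, which is
impossible.

By Theorem~\ref{thm:groups}(ii), therefore, $H/M=\Gamma/Z(\Gamma)$ with
$r\ge3$ in all cases. The $p'$-part of the Schur multiplier of this group
is $Z(\Gamma)$. So $H$ is a central quotient of $\Gamma$.

\emph{Step 2: a cover of the affine line.}
Pull back $X\to X/H$ along the cyclic cover of degree $e$ with the same
branch points. The result is connected, as $H$ has no nontrivial
$p'$-quotient. By Abhyankar's lemma it is an \'etale $H$-cover of an
affine line, with coordinate $u$. Since $\pi_1(\mathbb A^1)$ has
cohomological dimension one, it lifts to an \'etale $\Gamma$-cover. This
cover is connected, as $\Gamma$ has no nontrivial $p'$-quotient either.
Let $\widetilde X$ be its completion.

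The map $\widetilde X/S\to X/S$ is tame and unramified outside
$w=0,\infty$, so it is a Kummer cover. Hence $X=\widetilde X/\mu$, where
$\mu$ is cyclic, commutes with $S$, and fixes every point above $\Omega$.
Moreover $\widetilde X/S$ is rational. From now on $P,\Omega,w$ refer to
$\widetilde X$. We have $\Gamma_P=S\rtimes C$ with $C\simeq\F_r^*$, and
$C$ fixes a second point $P^-\in\Omega$. Let $S^-$ be the Sylow subgroup
fixing $P^-$. By \eqref{eq:RH}, $2g(\widetilde X)-2=(n+1)(r-2)$.

We shall prove that, up to scaling $w$, there is only one extension
$\K(\widetilde X)/\K(w)$ with these properties. It is then
$\K(D_T)/\K(w)$. The order of $\mu$ divides the first jump $T$, and an
automorphism fixing $P^-$ is determined by its action on $w$. So
$\mu\le\mu_T$, and the proposition follows.

\emph{Step 3: a differential equation.}
Both $du$ and $w^{r-2}dw$ have divisor $(r-2)\Omega$. So $w^{r-2}dw$ is
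$\Gamma$-invariant. The function $y=1/w$ satisfies
\[
  dy=-y^r\,w^{r-2}dw .
\]
This equation is $\F_r$-linear in $y$. Hence it holds on the $\F_r$-span
$U$ of the $\Gamma$-conjugates of $1/w$. For $y\in U$, the function $x=wy$
has no pole except at $P$, where the order is at most $n+1$, and it
satisfies
\begin{equation}\label{eq:ode}
  \cE(x):=x^r-x+w\frac{dx}{dw}=0 .
\end{equation}

\emph{Step 4: the module $U$.}
The natural $\F_r\Gamma$-module, of dimension $2$, $3$, $4$ or $7$, has a
basis $\ell_0,\ell_1,\dots$ of $C$-eigenvectors with the following
standard properties.
\begin{enumerate}[label=(\alph*)]
\item $t\in C\simeq\F_r^*$ multiplies $\ell_0$ by $t$ and $\ell_1$ by
$t^{r_1-1}$.
\item $S$ is unitriangular, fixes $\ell_0$, and
$\tau\ell_1=\ell_1+\alpha(\tau)\ell_0$. The map $\alpha\colon S\to\F_r$ is
onto, and its kernel is $S'$ unless $\Gamma=Ree(3)$.
\item The subgroups $S^{[i]}$ of $S$ fixing $\ell_0,\dots,\ell_i$ satisfy
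$[S^{[i-1]}:S^{[i]}]\le r$.
\item $S^-$ is unitriangular for the opposite order, and contains an
element with a single Jordan block.
\end{enumerate}
Regard the $\ell_i$ as matrix coefficients, that is, as functions on
$\Gamma/S^-$. To $y\in U$ attach the function
$\sigma\mapsto(w\cdot\sigma^*y)(P^-)$ on $\Gamma/S^-$, which records the
polar parts of $y$. This map is injective, because no nonzero constant
satisfies the equation for $y$. By the Bruhat decomposition it sends $1/w$
to $\ell_0^k$, where $t^k$ is the character of $C$ on $1/w$ and $0<k<r-1$.
After twisting the action by a field automorphism, we may assume that
$p\nmid k$.

By Steinberg's theorems \cite{Steinberg}, the irreducible module of the
ambient algebraic group generated by $\ell_0^k$ remains irreducible for
$\Gamma$. (For $SU(3,r_1)$, write $k=k_1+k_2r_1$ with $0\le k_i<r_1$ and
take the highest weight $(k_1,k_2)$.) Applying negative simple root
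subgroups, we see that the image of $U$ contains $\ell_0^{k-j}\ell_1^j$
for $j=1$. If $k>1$, it also contains this function for some $j=p^i$ with
$1<j<r$, or for $j=2<p$. Let $x_1$ and $x^{(j)}$ be the corresponding
elements of $wU$.

We have $\tau x_1=x_1+\alpha(\tau)$, so $f=x_1^r-x_1$ is a nonconstant
polynomial in $w$. By \eqref{eq:ode}, $w\,df/dw=f$. Thus all exponents in
$f$ are congruent to $1$ modulo $p$. Suppose that $k>1$. Then
$J=x_1^j-x^{(j)}$ is $S$-invariant, hence a polynomial in $w$. For both
kinds of $j$ we find
\[
  \cE(J)=\cE(x_1^j)=f^j .
\]
The degree of $\cE(J)$ is divisible by $r$, and that of $f^j$ is not.
Therefore $k=1$, and $U$ is the natural module. Let $x_i\in wU$ correspond
to $\ell_i$. Then $x_0=1$, and $x_i(P^-)=0$ for $i\ge1$.

\emph{Step 5: uniqueness.}
By (a), the exponents in $f$ are congruent to $2-r_1\equiv T$ modulo
$r-1$. They are also congruent to $T$ modulo $p$, and at most
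$r(n+1)/n\le r+1$. After scaling $w$, we obtain
\[
  x_1^r-x_1=w^T .
\]
By (b), the first jump of $S$, and so of $S^-$, is $T$; for $Ree(3)$ note
that $T=1$. Thus $\tau-1$ raises valuations at $P^-$ by at least $T$ for
$\tau\in S^-$. By (d), $x_i$ vanishes at $P^-$ to order at least $2T$ for
$i\ge2$. By \eqref{eq:ode}, this order is congruent to $1$ modulo $p$. So
it is at least $2T+p-1>r$.

Take a second curve with the same properties, with functions $x_i'$. Embed
both function fields in $\K((w))$ by expansion at $P^-$. Then $x_1=x_1'$.
Let $i\ge2$, so that $n>r$, and suppose that $x_j=x_j'$ for $j<i$. The
Galois group of the compositum over $\K(w)$ consists of pairs
$(\tau,\tau')\in S\times S$ that are congruent modulo $S^{[i-1]}$. Those
that are congruent modulo $S^{[i]}$ fix $\xi=x_i-x_i'$. So
$[\K(w,\xi):\K(w)]\le r$ by (c). In the field $\K(w,\xi)$, the pole
divisor of $\xi$ therefore has degree at most $r(n+1)/n<r+1$. Since $\xi$
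has a zero of order greater than $r$, it vanishes. By induction $x_i=x_i'$
for all $i$. As $S$ acts faithfully on $U$, these functions generate both
fields over $\K(w)$.
\end{proof}

\subsection{Groups without a fixed point}

\begin{lemma}\label{lem:small}
The case $1<W<q+1$ is impossible.
\end{lemma}

\begin{proof}
Write $q=na$ and $W=1+nj$, with $1\le j<a$. By \eqref{eq:master},
$a\kappa<\epsilon$. So $\epsilon=e>\kappa j$. Then $e\nmid nj$, and
Lemma~\ref{lem:dichotomy} gives $e\mid W$. Since $n\equiv-\kappa\pmod e$,
this says that $\kappa j\equiv1\pmod e$. Hence $\kappa=j=1$, and
$X\simeq D_d$ geometrically by Proposition~\ref{prop:recognition}.

On $D_d$ the first jump is $d$, with quotient of order $r$. So
$m\mid d(r-1)$ by \eqref{eq:jump}. Equality holds, because the maps
$x\mapsto cx$ with $c\in\F_r^*$ extend to $D$. Now \eqref{eq:RH} and
\eqref{eq:genusDd} give $e=T$, and \eqref{eq:master} becomes
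\[
  (na+1)(a-1)=\frac{d(r-1)(n+1)}T\,(T-a).
\]
As $r-1\mid m\mid q^2-1$, the number $q^2$ is a power of $r$, and hence so
is $a^2$. Since $a<T\le r+1$, three cases remain. For $SL(2,r)$ with $a=r$
we get $d=r^2+1>T$. For $SL(2,r)$ with $a^2=r$ we get $d=1$, and so $g=0$.
For $SU(3,a)$ we get $a^4+1=d(a^2-1)^2$, so that $a^2-1$ divides $2$. All
three are impossible.
\end{proof}

\begin{lemma}\label{lem:large}
The case $W>q+1$ is impossible.
\end{lemma}

\begin{proof}
By \eqref{eq:master}, $q\kappa>n\epsilon$.

\emph{Case $n\ge q$.}
Write $n=qb$, so that $\kappa\ge b\epsilon+1$. By \eqref{eq:RH},
$n(1-\theta)=\gamma+1+n-\Delta$. So \eqref{eq:hyp} and \eqref{eq:master}
give
\begin{equation}\label{eq:big}
  \frac{3(q+1)}{q-2}\,\gamma\le\frac{(q+1)^2}W\le1+q(1-\theta)
  =1+\frac{\gamma+1+n-\Delta}b\le\gamma+3 .
\end{equation}
Thus $\gamma\le3(q-2)/(2q+5)$. If $\kappa\ge3$, then
$\gamma=\kappa\Delta/(n+\kappa)-1\ge(2q-6)/(q+3)$. These two bounds are
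incompatible for $q\ge7$. Hence $\kappa=2$ and $b=\epsilon=1$. If
$\Delta\ge q+1$, then $\gamma\ge q/(q+2)$, while \eqref{eq:big} gives
$\gamma<1/2$. So $\Delta=q-1$ by parity, and \eqref{eq:master} reads
$(4q+2)W=(q+1)^2(q+2)$. Then $2q+1$ divides $q+2$, which is absurd.

\emph{Case $n<q$.}
Write $q=na$, so that $\epsilon<a\kappa$. Since $W>n+1$, the group $S$ is
cyclic or generalized quaternion by Theorem~\ref{thm:groups}(i). We have
\[
  R\le\frac{1+nm}\gamma,\qquad \gamma=m\Bigl(\nu-\frac ne\Bigr)-1 .
\]
Suppose that $\nu>n$. Then $\gamma\ge\max(1,m-1)$ if $e=1$, and
$\gamma\ge nm/2$ otherwise. So $R\le2n+1\le q+1$, contrary to
\eqref{eq:R}. Hence $\nu\le n$.

If $S$ is cyclic and $n>p$, then \eqref{eq:jump} and \eqref{eq:cyclic}
give $\nu\ge(n^2-1)/(p^2-1)>n$. If $S$ is generalized quaternion and
centralized by $C$, it has at least two jumps, all divisible by $m$. Then
$\nu>n-1$ and $\nu$ is odd, so again $\nu>n$. Therefore either $n=p$, or
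$S=Q_8$ and $C$ induces on it an automorphism of order $3$.

In the latter case there are two jumps $l_1<l_2$, and $\Delta=6l_1+l_2$.
By \eqref{eq:jump}, $\nu\ge3$. The numbers $m,\nu,e$ are odd, with
$3\mid m$ and $e\nu>8$, and $R>19$. If $(e,\nu)\ne(3,3)$, then
$\gamma\ge7m/5-1$ and $R<8$. So $e=\nu=3$, $\kappa=1$, $m\ge9$ and
$R=(3+8m\epsilon)/(m-3)$. This forces $\epsilon=3$, hence $q\ge32$. Then
\eqref{eq:R} gives $m=9$, $q=32$ and $W=121$, contrary to
Lemma~\ref{lem:dichotomy}.

Finally let $n=p$, so that $q\ge\max(p^2,8)$. Let $l$ be the jump. Then
$\Delta=l(p-1)$, the number $\nu$ divides both $\Delta$ and $p+\kappa$,
and $p\nmid l\kappa$. Moreover
\[
  R=\frac{p+\kappa+p\Delta\epsilon}{\kappa(\Delta-1)-p}.
\]
Suppose that $\epsilon=1$. For $\kappa=1$ the denominator is even, and
$R\le p+(p+1)^2/2$. For $\kappa\ge2$ we have $R\le(p^2+2)/(p-4)$ if
$p\ge5$, $R\le13$ if $p=3$, and $R<3$ if $p=2$. All these bounds
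contradict \eqref{eq:R}. So $\epsilon=e=(p+\kappa)/\nu$, and
\[
  R=\frac{(p+\kappa)(1+p\Delta/\nu)}{\kappa(\Delta-1)-p}.
\]
This decreases in each of $l$, $\kappa$ and $\nu$. If $\kappa=\nu=1$, the
inequality $\epsilon<a\kappa$ requires $q\ge p^3$. The lower bound in
\eqref{eq:R} now leaves only the following values.
\begin{center}
\begin{tabular}{cll}
\toprule
$p$ & $(l,\kappa,\nu)$ & $R$\\
\midrule
$2$ & $(5,1,1)$ & $33/2$\\
$3$ & $(1,4,1),\ (1,5,1),\ (1,7,1),\ (1,8,1)$ & $49,\ 28,\ 35/2,\ 77/5$\\
$3$ & $(1,5,2),\ (2,2,1)$ & $16,\ 65/3$\\
$5$ & $(1,3,1),\ (2,2,1),\ (3,1,2)$ & $42,\ 287/9,\ 31$\\
$7$ & $(1,3,1)$ & $215/4$\\
$\ge5$ & $(2,1,2)$ & $p^2+(3p^2+1)/(p-3)$\\
$\ge5$ & $(1,2,1)$ & $p^2+(5p^2-p+2)/(p-4)$\\
\bottomrule
\end{tabular}
\end{center}
Here $q=\max(p^2,8)$, except possibly for $(q,R)=(27,49)$ and $(125,147)$.
In these two cases, and in the first five rows, the numerator of $R-q$
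does not divide $(q+1)^2$. In the sixth row, $3p^2+1$ would divide
$(p^2+1)^2(p-3)$, hence $4(p-3)$, which is too small. In the last row
$e=p+2$ and $q\equiv4\pmod e$. By Lemma~\ref{lem:fixed}(i), $e$ divides
$13$ or $51$, so $p=11$. Then $R-q=596/7$, and $596\nmid122^2$.
\end{proof}

\begin{proposition}\label{prop:moving}
If $W>1$, then $X$ is as in Theorem~\ref{thm:main}\textup{(ii)}.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:small} and~\ref{lem:large}, $W=q+1$. So $n\mid q$, and
\eqref{eq:master} gives $q\kappa=n\epsilon$. As $p\nmid\epsilon$, we have
$n=q$ and $\kappa=\epsilon$. Then $\kappa$ divides $e$, hence also
$n=e\nu-\kappa$, and so $\kappa=1$. Now apply
Proposition~\ref{prop:recognition}.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that each listed curve has a maximal model with at most two
orbits. In (i), a Sylow $p$-subgroup of $\Aut(\cH)$ induces a transitive
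action on the $q^3/|Z|$ affine rational points. In (ii), $D_d$ is a
quotient of the maximal curve $D_T$. By \eqref{eq:genusDd} it has
$q+1+|\Gamma|d/T$ rational points, so these are the images of the two
rational orbits of $D_T$.

In (iii), \eqref{eq:cube} shows that the split points of the $x$-line are
those outside $V=\ker\Tr_{\F_{q^2}/\F_4}$. So there are $1+3q^2/2$
rational points, and the curve is maximal. The group $\mu_3$ preserves the
equation, and the translations by $V$ lift by Lemma~\ref{lem:trace}.
Together with the hyperelliptic involution, they act transitively on the
affine rational points. Cases (iv) and (v) are
Proposition~\ref{prop:sporadic}.

None of these curves is $\cH$ or has $(q,g)=(5,3)$. By \cite{GK2010,Taf}
there are thus exactly two orbits. The maximal model is unique by
Lemma~\ref{lem:known}(ii).

Conversely, suppose that there are exactly two orbits. Then
$X\not\simeq\cH$ and $(q,g)\ne(5,3)$, and $q\ge4$ by
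Lemma~\ref{lem:known}(iii). If $q=4$, then $g=2$, and $X$ is $y^2+y=f(x)$
with $f$ reduced of degree $5$. Since $N=33$, every affine rational point
of the line splits, and Lemma~\ref{lem:trace} gives (i). If
$(q,g)=(5,2)$, then $X$ is superspecial. The only such curve is
$w^2=x^5-x$ \cite{IKO}, which belongs to (ii). The curves of
Lemma~\ref{lem:known}(iv) belong to (i) or (ii). In all other cases
\eqref{eq:hyp} holds, and Propositions~\ref{prop:tame}, \ref{prop:fixed}
and~\ref{prop:moving} complete the proof.
\end{proof}

\end{document}
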